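\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opB}{\mathsf{B}}
\newcommand{\opC}{\mathsf{C}}
\newcommand{\coef}[3]{\langle #1|\,#2\,|#3\rangle}

\title[A short proof of the skew Schur expansion]{A short proof of the skew Schur expansion of skew stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pflueger expanded the stable Grothendieck polynomial of a skew Young diagram in skew Schur functions, with coefficients that count pairs of flagged tableaux. We give a short, self-contained proof of their theorem in its row-refined form. The proof uses neither insertion nor determinants. It rests on one commutation relation between adding and removing horizontal strips, which comes down to a telescoping sum. The expansion in the opposite direction follows from the same operator identity.
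\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A skew Young diagram $\sigma$ carries two generating functions. The skew Schur function $s_\sigma$ counts semistandard tableaux. The skew stable Grothendieck polynomial $G_\sigma$ of Lascoux--Sch\"utzenberger and Fomin--Kirillov \cite{LS,FK} is, by a theorem of Buch \cite{Buch}, a signed count of set-valued tableaux. The purpose of this paper is to give a short proof of the following relation between the two, due to Chan and Pflueger. The terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:main}.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{thm:main}
Let $\sigma$ be a connected skew shape. Then
\[
G_\sigma=\sum_{\mu\supseteq\sigma}(-1)^{|B(\mu/\sigma)|}\,a_{\sigma,\mu}\,s_\mu,
\]
where $a_{\sigma,\mu}$ counts the pairs consisting of
\begin{enumerate}
\item a row-weakly-bounded semistandard tableau on $A(\mu/\sigma)$, and
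\item a row-bounded, reverse row-strict tableau on $B(\mu/\sigma)$.
\end{enumerate}
\end{theorem}

\noindent The shapes $\mu$ are obtained by lengthening the columns of $\sigma$, with $A(\mu/\sigma)$ added on top and $B(\mu/\sigma)$ added underneath. We prove the row-refined version \cite[Theorem 3.4]{CP} as Theorem~\ref{thm:refined}, and the inverse expansion \cite[Theorem 4.1]{CP}, also row-refined, as Theorem~\ref{thm:inverse}. For straight shapes the unrefined expansions go back to Lenart \cite{Lenart}.

We know of two earlier approaches. Chan and Pflueger construct a row insertion bijection, extending those of Buch and Bandlow--Morse \cite{Buch,BM}. It yields a recursion, which they solve by a signed count of chains of order ideals in a poset. Hwang, Jang, Kim, Song and Song treat a larger family of functions. They prove a Jacobi--Trudi formula by an induction over flagged tableaux \cite{HJKSS2}, and then apply the Cauchy--Binet theorem and lattice paths \cite{HJKSS1}. Iwao, Motegi and Scrimshaw \cite{IMS1} start from that determinant and derive related expansions with free fermions.

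The proof given here builds tableaux one label at a time. An operator $U_0$ adds a horizontal strip, and a variant $U_k$ also allows the current label to enter boxes that are already occupied in the first $k$ rows. The key step, Lemma~\ref{lem:commute}, is that $U_{k-1}$ and $U_k$ are conjugate under the operator that removes a horizontal strip below row $k$. Successive conjugations therefore turn ordinary tableaux into set-valued ones, and the tableaux in (2) record the conjugating operators. The tableaux in (1) record the same operators inverted, together with a correction at the inner corners of $\sigma$. The argument needs no insertion algorithm, determinant or poset lemma, and it quotes no result from the literature. Unlike that of \cite{CP}, it does not produce a bijection.

Several ingredients have a history. The box-removing operators are Fomin's Schur operators, and Lemma~\ref{lem:commute} is a flagged variant of the classical commutation of horizontal strips \cite{Fomin}. Proposition~\ref{prop:svt} is a form of the branching rule for Buch's functions $G_{\lambda/\!/\kappa}$ \cite{Buch}, which Yeliussizov studied with Schur operators \cite{Yel}. Skew Grothendieck polynomials are written as matrix elements in \cite{Iwao,IMS1}, and the idea of treating one row at a time is present in the insertion proofs. Finally, the conjugation~\eqref{eq:intertwine} is a relative of intertwining relations for particle systems, which Dieker and Warren derive from RSK \cite{DW} and Warren and Windridge verify level by level on Gelfand--Tsetlin patterns \cite{WW}; see \cite{MS,IMS2} for their link with Grothendieck polynomials. Our contribution is the reduction of the whole theorem to Lemma~\ref{lem:commute}.

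\medskip

{\bf Motivation from geometry.}
Chan and Pflueger showed that the Euler characteristic of a Brill--Noether variety of a general twice-marked curve is, up to sign, a number of standard set-valued tableaux of skew shape \cite{CPeuler}. Anderson, Chen and Tarasca computed the same quantity by a determinantal formula \cite{ACT}. As explained in \cite[Remark 3.8]{CP}, Theorem~\ref{thm:main} is the combinatorial identity that reconciles the two answers.

\section{Preliminaries}\label{sec:prelim}

We identify a partition $\lambda$ with its set of boxes $(i,j)$, $1\le j\le\lambda_i$. Rows are numbered $1,2,\ldots$ from the top. A \emph{corner} of $\lambda$ is a box of $\lambda$ with no box of $\lambda$ to its right or below it.

\begin{definition}
A \emph{skew shape} is a set difference $\lambda/\kappa$ of partitions $\kappa\subseteq\lambda$. It is \emph{connected} if its boxes are connected through shared edges. It is a \emph{horizontal strip} if no two of its boxes share a column, and a \emph{vertical strip} if no two share a row. We write $\kappa\prec\lambda$ when $\lambda/\kappa$ is a horizontal strip, that is, when $\lambda_i\ge\kappa_i\ge\lambda_{i+1}$ for all $i$.
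\end{definition}

\begin{definition}
A \emph{set-valued tableau} $T$ on a skew shape places a nonempty finite set of positive integers, its \emph{labels}, in each box. It is a \emph{tableau} if every set is a singleton. It is \emph{semistandard} if each label of a box is at most every label of the box to its right, and less than every label of the box below. The \emph{content} $c(T)$ is the sequence whose $m$th term is the number of occurrences of $m$. The \emph{excess} $e(T)$ is the sequence whose $i$th term is the number of labels in row $i$ minus the number of boxes in row $i$.
\end{definition}

\begin{definition}
For a skew shape $\sigma$, put
\[
s_\sigma=\sum_T\bfx^{c(T)},\qquad G_\sigma=\sum_T(-1)^{|e(T)|}\,\bfx^{c(T)}.
\]
The first sum is over semistandard tableaux on $\sigma$, and the second is over semistandard set-valued tableaux on $\sigma$.
\end{definition}

\section{Strip operators for skew set-valued tableaux}\label{sec:main}

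We begin with the refined statement, in the terminology of \cite{CP}.

\begin{definition}
The \emph{row-refined} Grothendieck polynomial of $\sigma$ is
\[
RG_\sigma=\sum_T(-1)^{|e(T)|}\,\bfx^{c(T)}\,\bfw^{e(T)},
\]
summed over semistandard set-valued tableaux on $\sigma$. Setting every $w_i=1$ gives $G_\sigma$.
\end{definition}

\begin{definition}
A tableau is \emph{reverse row-strict} if its labels decrease strictly along rows and weakly down columns. It is \emph{row-weakly-bounded} if each label $k$ occurs only in rows $i\ge k$, and \emph{row-bounded} if each label $k$ occurs only in rows $i>k$.
\end{definition}

\begin{convention}\label{conv}
In Theorem~\ref{thm:main}, the top row of $\sigma$ is row $1$, and $\mu\supseteq\sigma$ means that $\mu$ is a skew shape that contains $\sigma$ and occupies the same columns. Translate so that these are the columns $1,\ldots,N$. A skew shape occupying exactly these columns has a unique expression $\rho/\nu$ with $\rho_1=N$, since the two ends of each column determine the columns of $\nu$ and $\rho$. Write $\sigma=\lambda/\kappa$ in this form. Then the shapes $\mu\supseteq\sigma$ correspond to the pairs $\nu\subseteq\kappa$, $\rho\supseteq\lambda$ with $\rho_1=\lambda_1$, and
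\[
\mu=\rho/\nu,\qquad A(\mu/\sigma)=\kappa/\nu,\qquad B(\mu/\sigma)=\rho/\lambda.
\]
\end{convention}

\begin{theorem}\label{thm:refined}
For all partitions $\kappa\subseteq\lambda$,
\begin{equation}\label{eq:refined}
RG_{\lambda/\kappa}=\sum_{\nu\subseteq\kappa,\ \rho\supseteq\lambda}(-1)^{|\rho/\lambda|}\sum_{T',T''}\bfw^{c(T')+c(T'')}\,s_{\rho/\nu},
\end{equation}
where $T'$ runs over row-weakly-bounded semistandard tableaux on $\kappa/\nu$, and $T''$ runs over row-bounded, reverse row-strict tableaux on $\rho/\lambda$.
\end{theorem}

A row-bounded tableau has no box in row $1$, so only terms with $\rho_1=\lambda_1$ occur. By Convention~\ref{conv}, the connected case of Theorem~\ref{thm:refined} is therefore \cite[Theorem 3.4]{CP}. Each degree in $\bfx$ involves finitely many terms, and setting every $w_i=1$ gives Theorem~\ref{thm:main}.

\begin{example}
For $\lambda=(2,2)$ and $\kappa=(1)$, the expansion begins
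\[
RG_{22/1}=s_{22/1}+w_1s_{22}-(w_1+w_2)\,s_{221/1}+\cdots.
\]
The coefficient of $x_1x_2x_3x_4$ on the right is $2w_1-5(w_1+w_2)=-3w_1-5w_2$. Indeed, of the set-valued tableaux using $1,2,3,4$ once each, three have their extra label in row $1$ and five have it in row $2$.
\end{example}

We turn to the proof. It suffices to prove \eqref{eq:refined} after setting $x_i=w_i=0$ for $i>n$, where $n$ is arbitrary, and we do so from now on. Fix $N\ge\lambda_1$. Our operators act on the free $\ZZ[x_1,\ldots,x_n,w_1,\ldots,w_n]$-module whose basis is the set of partitions with at most $N$ columns. Products act from right to left, and $\coef{\beta}{X}{\alpha}$ denotes the coefficient of $\beta$ in $X\alpha$.

\begin{definition}[Removing boxes]
Let $d_i$ remove the last box of row $i$ if that box is a corner, and give $0$ otherwise. Put
\[
V_k(t)=(1-td_k)(1-td_{k+1})\cdots,\qquad
H_k(t)=V_k(t)^{-1}=\cdots(1-td_{k+1})^{-1}(1-td_k)^{-1},
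\]
where $(1-td_i)^{-1}=1+td_i+t^2d_i^2+\cdots$. On any given partition these sums and products are finite. Put also
\[
\opA=H_1(w_1)\cdots H_n(w_n),\qquad
\opB=V_{n+1}(w_n)\cdots V_2(w_1),\qquad
\opC=(1-w_nd_n)\cdots(1-w_1d_1).
\]
\end{definition}

The operator $V_k(t)$ works upward and takes at most one box from each row. So it removes a vertical strip lying in rows $i\ge k$, in all possible ways, with weight $-t$ per box. The operator $H_k(t)$ works downward and cuts each row $i\ge k$ of $\alpha$ to any length between $\alpha_{i+1}$ and $\alpha_i$. So it removes a horizontal strip lying in rows $i\ge k$, with weight $t$ per box. The operator $\opC$ also works downward. It removes any set of corners of $\alpha$, with weight $-w_i$ for a corner in row $i$.

\begin{definition}[Adding boxes]
For $0\le k\le n$ and $x\in\{x_1,\ldots,x_n\}$, define $U_k(x)$ by
\[
\coef{\beta}{U_k(x)}{\alpha}=x^{|\beta/\alpha|}\prod_{\substack{1\le i\le k\\ \alpha_i>\beta_{i+1}}}(1-w_ix)\qquad\text{if }\alpha\prec\beta,
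\]
all other coefficients being $0$.
\end{definition}

A semistandard tableau is taken apart by removing horizontal strips, largest label first. A reverse row-strict tableau is taken apart by removing vertical strips, smallest label first. Hence, with $T'$ and $T''$ as in Theorem~\ref{thm:refined},
\begin{equation}\label{eq:dictionary}
\begin{gathered}
\coef{\nu}{\opA}{\kappa}=\sum_{T'}\bfw^{c(T')},\qquad
\coef{\lambda}{\opB}{\rho}=(-1)^{|\rho/\lambda|}\sum_{T''}\bfw^{c(T'')},\\
\coef{\rho}{U_0(x_n)\cdots U_0(x_1)}{\nu}=s_{\rho/\nu}.
\end{gathered}
\end{equation}
Set-valued tableaux have a similar description.

\begin{proposition}\label{prop:svt}
For $\kappa\subseteq\lambda$ we have $RG_{\lambda/\kappa}=\coef{\lambda}{U_n(x_n)\cdots U_n(x_1)\,\opC^{-1}}{\kappa}$.
\end{proposition}

\begin{proof}
The operators $\opC$ and $\opC^{-1}$ preserve the span of the partitions contained in $\lambda$. So it is equivalent to prove, for all $\kappa\subseteq\lambda$, that
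\begin{equation}\label{eq:svt}
\sum_\nu RG_{\lambda/\nu}\,\coef{\nu}{\opC}{\kappa}=\coef{\lambda}{U_n(x_n)\cdots U_n(x_1)}{\kappa}.
\end{equation}
The left side counts semistandard set-valued tableaux on $\lambda/\kappa$ together with any set of corners of $\kappa$. The smallest label $m$ in a box of $\lambda/\kappa$ has weight $x_m$, and any other label $m$ in row $i$ has weight $-w_ix_m$.

Let $\lambda^m$ be the union of $\kappa$ and the boxes containing a label $\le m$. The requirements that the filling be semistandard, and that only corners be labeled inside $\kappa$, together say:
\begin{quote}
$(*)$\quad if a box contains $m$, then the box to its right is not in $\lambda^{m-1}$, and the box below it is not in $\lambda^m$.
\end{quote}
It follows that the $\lambda^m$ are partitions with $\kappa=\lambda^0\prec\lambda^1\prec\cdots\prec\lambda^n=\lambda$. Conversely, fix such a chain. The label $m$ must occur in every box of $\lambda^m/\lambda^{m-1}$, and these boxes satisfy $(*)$. It may also occur in any of the boxes of $\lambda^{m-1}$ that satisfy $(*)$. Row $i$ has one such box, namely its last, if $\lambda^{m-1}_i>\lambda^m_{i+1}$, and has none otherwise. These choices are independent, so the label $m$ contributes the factor $\coef{\lambda^m}{U_n(x_m)}{\lambda^{m-1}}$. Summing over chains gives \eqref{eq:svt}.
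\end{proof}

The next lemma connects the two descriptions. We first use it and then prove it.

\begin{lemma}\label{lem:commute}
For $1\le k\le n$ we have $H_{k+1}(w_k)\,U_k(x)=U_{k-1}(x)\,H_{k+1}(w_k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Lemma~\ref{lem:commute} can be rewritten as $V_{k+1}(w_k)\,U_{k-1}(x)=U_k(x)\,V_{k+1}(w_k)$. Applying this for $k=1,\ldots,n$ gives
\begin{equation}\label{eq:intertwine}
\opB\,U_0(x)=U_n(x)\,\opB.
\end{equation}
Next, in $\opA^{-1}=V_n(w_n)\cdots V_1(w_1)$, write each factor as $V_k(w_k)=(1-w_kd_k)\,V_{k+1}(w_k)$. Since $d_k$ commutes with $d_i$ for $i\ge k+2$, the factor $1-w_kd_k$ moves left past $V_{l+1}(w_l)$ for all $l>k$. Thus $\opA^{-1}=\opC\opB$, that is, $\opB\opA=\opC^{-1}$. With \eqref{eq:intertwine}, this gives
\begin{equation}\label{eq:operator}
\opB\,U_0(x_n)\cdots U_0(x_1)\,\opA=U_n(x_n)\cdots U_n(x_1)\,\opC^{-1}.
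\end{equation}
Take the coefficient $\coef{\lambda}{\cdot}{\kappa}$. By \eqref{eq:dictionary}, the left side gives the sum in \eqref{eq:refined}. By Proposition~\ref{prop:svt}, the right side gives $RG_{\lambda/\kappa}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:commute}]
The coefficients $\coef{\beta}{\cdot}{\alpha}$ of the two sides are
\[
L=\sum_\gamma x^{|\gamma/\alpha|}\,w_k^{|\gamma/\beta|}\prod_{\substack{i\le k\\ \alpha_i>\gamma_{i+1}}}(1-w_ix)
\qquad\text{and}\qquad
R=\sum_\delta x^{|\beta/\delta|}\,w_k^{|\alpha/\delta|}\prod_{\substack{i<k\\ \delta_i>\beta_{i+1}}}(1-w_ix).
\]
Here $\gamma\succ\alpha,\beta$ agrees with $\beta$ in the first $k$ rows, and $\delta\prec\alpha,\beta$ agrees with $\alpha$ in the first $k$ rows. Put $m_i=\min(\alpha_i,\beta_i)$ and $M_i=\max(\alpha_i,\beta_i)$. The horizontal strip conditions say that $\gamma_1\ge M_1$ and
\[
M_{i+1}\le\gamma_{i+1}\le m_i,\qquad M_{i+1}\le\delta_i\le m_i\qquad(i\ge1).
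\]
So both sums are empty unless $\alpha_i\le\beta_i$ for all $i\le k$ and $\ell_i:=m_i-M_{i+1}\ge0$ for all $i$. Assume this. Then
\begin{itemize}
\item $\gamma$ is obtained from $\alpha\cup\beta$ by adding $a_i$ boxes to row $i+1$, for each $i\ge k$;
\item $\delta$ is obtained from $\alpha\cap\beta$ by removing $a_i$ boxes from row $i$, for each $i>k$.
\end{itemize}
In both cases the $a_i$ range independently over $0\le a_i\le\ell_i$.

Put $q=w_kx$. In either sum, the monomial in front of the product is $x^{|\beta\setminus\alpha|}\,w_k^{|\alpha\setminus\beta|}\,q^{\sum a_i}$, and for $i<k$ the factor $1-w_ix$ is present exactly when $\alpha_i>\beta_{i+1}$. The only difference is that $L$ has the extra parameter $a_k$, together with a factor $1-q$ when $\gamma_{k+1}<\alpha_k$, that is, when $a_k<\ell_k$. Therefore
\[
L=R\cdot\Bigl(\,\sum_{a=0}^{\ell_k-1}q^a(1-q)+q^{\ell_k}\Bigr)=R.\qedhere
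\]
\end{proof}

\section{An inverse formula}

Solving \eqref{eq:operator} for its middle factor expresses skew Schur functions in terms of Grothendieck polynomials. For connected shapes, setting every $w_i=1$ in the following statement recovers \cite[Theorem 4.1]{CP}.

\begin{theorem}\label{thm:inverse}
For all partitions $\kappa\subseteq\lambda$,
\[
s_{\lambda/\kappa}=\sum_{\nu\subseteq\kappa,\ \rho\supseteq\lambda}(-1)^{|\kappa/\nu|}\sum_{T',T''}\bfw^{c(T')+c(T'')}\,RG_{\rho/\nu},
\]
where $T'$ runs over row-weakly-bounded, reverse row-strict tableaux on $\kappa/\nu$, and $T''$ runs over row-bounded semistandard tableaux on $\rho/\lambda$.
\end{theorem}

\begin{proof}
Again set $x_i=w_i=0$ for $i>n$. Multiply \eqref{eq:operator} by $\opB^{-1}$ on the left and $\opA^{-1}$ on the right. These two operators only remove boxes, so Proposition~\ref{prop:svt} gives
\[
s_{\lambda/\kappa}=\sum_{\nu\subseteq\kappa,\ \rho\supseteq\lambda}\coef{\lambda}{\opB^{-1}}{\rho}\;RG_{\rho/\nu}\;\coef{\nu}{\opA^{-1}}{\kappa}.
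\]
Now $\opB^{-1}=H_2(w_1)\cdots H_{n+1}(w_n)$ and $\opA^{-1}=V_n(w_n)\cdots V_1(w_1)$. As in \eqref{eq:dictionary}, their coefficients are $\sum_{T''}\bfw^{c(T'')}$ and $(-1)^{|\kappa/\nu|}\sum_{T'}\bfw^{c(T')}$, respectively.
\end{proof}

\begin{thebibliography}{HJK+b}

\bibitem[ACT22]{ACT}
D.~Anderson, L.~Chen, and N.~Tarasca, \emph{$K$-classes of Brill--Noether loci and a determinantal formula}, Int. Math. Res. Not. IMRN (2022).

\bibitem[BM12]{BM}
J.~Bandlow and J.~Morse, \emph{Combinatorial expansions in $K$-theoretic bases}, Electron. J. Combin. \textbf{19} (2012); arXiv:1106.1594.

\bibitem[Buc02]{Buch}
A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[CP21a]{CP}
M.~Chan and N.~Pflueger, \emph{Combinatorial relations on skew Schur and skew stable Grothendieck polynomials}, Algebr. Comb. \textbf{4} (2021), 175--188; arXiv:1909.12833.

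\bibitem[CP21b]{CPeuler}
M.~Chan and N.~Pflueger, \emph{Euler characteristics of Brill--Noether varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1513--1533.

\bibitem[DW08]{DW}
A.~B. Dieker and J.~Warren, \emph{Determinantal transition kernels for some interacting particles on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008), 1162--1172.

\bibitem[Fom95]{Fomin}
S.~Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory Ser. A \textbf{72} (1995), 277--292.

\bibitem[FK94]{FK}
S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, 1994.

\bibitem[HJK+a]{HJKSS1}
B.-H. Hwang, J.~Jang, J.~S. Kim, M.~Song, and U-K. Song, \emph{Refined canonical stable Grothendieck polynomials and their duals, Part 1}, arXiv:2104.04251.

\bibitem[HJK+b]{HJKSS2}
B.-H. Hwang, J.~Jang, J.~S. Kim, M.~Song, and U-K. Song, \emph{Refined canonical stable Grothendieck polynomials and their duals, Part 2}, arXiv:2404.02483.

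\bibitem[Iwa]{Iwao}
S.~Iwao, \emph{Free-fermions and skew stable Grothendieck polynomials}, arXiv:2004.09499.

\bibitem[IMSa]{IMS1}
S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free-fermions and canonical Grothendieck polynomials}, arXiv:2211.05002.

\bibitem[IMSb]{IMS2}
S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermionic probability theory and $K$-theoretic Schubert calculus}, arXiv:2311.01116.

\bibitem[LS82]{LS}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

\bibitem[Len00]{Lenart}
C.~Lenart, \emph{Combinatorial aspects of the $K$-theory of Grassmannians}, Ann. Comb. \textbf{4} (2000), 67--82.

\bibitem[MS]{MS}
K.~Motegi and T.~Scrimshaw, \emph{Refined dual Grothendieck polynomials, integrability, and the Schur measure}, arXiv:2012.15011.

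\bibitem[WW09]{WW}
J.~Warren and P.~Windridge, \emph{Some examples of dynamics for Gelfand--Tsetlin patterns}, Electron. J. Probab. \textbf{14} (2009), 1745--1769.

\bibitem[Yel19]{Yel}
D.~Yeliussizov, \emph{Symmetric Grothendieck polynomials, skew Cauchy identities, and dual filtered Young graphs}, J. Combin. Theory Ser. A \textbf{161} (2019), 453--485.

\end{thebibliography}

\end{document}
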